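\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\BP}{\overline{\mathcal{BP}}}
\newcommand{\Mb}{\overline M_\infty}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Local scaling limits along all geodesics of Boltzmann planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mourichoux showed that critical Boltzmann quadrangulations and the UIPQ, seen at intermediate scales from a far point of their left-most geodesic, converge to the bigeodesic Brownian plane. We prove that this limit is universal. It holds for regular critical Boltzmann maps, including $p$-angulations for every $p\geq3$, and for critical bipartite maps under a second moment assumption. It also holds for maps of fixed size, and the volume measure and the geodesic converge together with the metric. We then remove the choice of the geodesic: with high probability, along every macroscopic geodesic of a large map simultaneously, the empirical distribution of the rescaled environment is close to the law of the bigeodesic Brownian plane.
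\end{abstract}

\tableofcontents

\section{Introduction}

A vertex on a long geodesic of a random planar map is far from typical, and the map around it does not resemble the map around the root. This paper describes what is seen from such a vertex, at all scales between the edge length and the diameter, for a large class of maps and for all geodesics at once.

Our maps are planar and rooted, and may have loops and multiple edges. A \emph{positive} map carries a marked vertex $v_*$ which is strictly closer to the tip of the root edge than to its origin $v_0$. Given non-negative weights $\mathbf q=(q_j)_{j\geq1}$, with $q_j>0$ for some $j\geq3$, the Boltzmann map $M$ is a positive map chosen with probability proportional to the product of $q_{\deg f}$ over its faces. We always assume:
\begin{center}
(H)\quad $\mathbf q$ is regular critical, or it is bipartite and critical with finite variance.
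\end{center}
These are the assumptions of \cite{ABA} and \cite{Mar} respectively, and we recall what they mean in Section~\ref{s:random}. They cover $p$-angulations for every $p\geq3$. The map $M$ has a distinguished geodesic $\gamma$ from $v_0$ to $v_*$, the left-most one, whose length we write $|\gamma|$.

Let $M_n$ be $M$ conditioned to have $n$ vertices besides $v_*$, where $n$ ranges over the values for which this is possible. For some $\kappa=\kappa(\mathbf q)>0$, the map $M_n$ with distances divided by
\[a_n=(\kappa n)^{1/4}\]
converges to the Brownian sphere \cite{LG13,Mie13,Mar,ABA}. Without rescaling, $(M_n,\gamma)$ converges locally to an infinite map $M_\infty$ with a geodesic ray, still denoted by $\gamma$ \cite{Ste}. For quadrangulations, $\kappa=8/9$ and $M_\infty$ is the UIPQ. We also write $M^{(m)}$ for $M$ conditioned on $|\gamma|>m$.

Dieuleveut \cite{Die} proved that the UIPQ rerooted at $\gamma(m)$ has a local limit, the $\overline{\mathrm{UIPQ}}$. Mourichoux \cite{Mou24} constructed the bigeodesic Brownian plane $\BP$, which is the tangent space of the Brownian sphere at a point of its distinguished geodesic. In \cite{Mou25} he connected the two objects. For quadrangulations, he proved that $M^{(m)}$ and $M_\infty$, rooted at $\gamma(m)$ and rescaled by a factor $1\ll k\ll m$, converge to $\BP$ for the local Gromov--Hausdorff topology, as does the rescaled $\overline{\mathrm{UIPQ}}$. His proof uses exact formulas that are special to quadrangulations.

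For a map $\mathfrak m$, a path $\eta$ and $k>0$, let $[\mathfrak m,\eta]_k$ be the space $\mathfrak m$ with distances divided by $k$, with mass $\kappa k^{-4}$ on each vertex, and with the curve $t\mapsto\eta(kt)$. We view $\BP$ as equipped with its volume measure and its bigeodesic, and we use the local Gromov--Hausdorff--Prokhorov--uniform (GHPU) topology. Let $\mathbf M_m$ denote any one of the following maps:
\begin{itemize}
\item $M^{(m)}$;
\item $M_\infty$;
\item $M_n$ conditioned on $|\gamma|>m$, where $n=n(m)$ is any sequence with $m=O(n^{1/4})$.
\end{itemize}

\begin{theorem}\label{t:main}
There is a random infinite map $\Mb$ with a bi-infinite geodesic $\overline\gamma$ such that
\[[\Mb,\overline\gamma]_k\xrightarrow[k\to\infty]{(d)}\BP .\]
Moreover, whenever $k_m\to\infty$ and $k_m=o(m)$,
\[[\mathbf M_m,\gamma(m+\cdot)]_{k_m}\xrightarrow[m\to\infty]{(d)}\BP .\]
Both convergences hold for the local GHPU topology.
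\end{theorem}

The law of $\Mb$ depends on $\mathbf q$. For quadrangulations it is the $\overline{\mathrm{UIPQ}}$, so Theorem~\ref{t:main} contains \cite[Theorem 1.1]{Mou25}. Even in that case, the stronger topology and the fixed-size model go beyond that theorem.

Theorem~\ref{t:main} concerns one particular geodesic between two typical points, and it averages over the map. Our second result has neither restriction. For a geodesic $\eta$ between two vertices of $M_n$, let
\[\mathcal E_k(\eta)=\frac1{|\eta|}\sum_{t=0}^{|\eta|-1}\delta_{[M_n,\eta(t+\cdot)]_k}\]
be the empirical distribution of the environment along $\eta$. Let $d_{\mathrm P}$ be the Prokhorov distance associated with the local GHPU metric.

\begin{theorem}\label{t:all}
Let $k_n\to\infty$ with $k_n=o(n^{1/4})$, and let $c>0$. Then
\[\sup_{\eta}\ d_{\mathrm P}\big(\mathcal E_{k_n}(\eta),\mathrm{Law}(\BP)\big)\xrightarrow[n\to\infty]{}0\quad\text{in probability},\]
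where the supremum is over all geodesics of $M_n$ of length at least $cn^{1/4}$.
\end{theorem}

Both theorems rest on a coupling, which extends \cite[Theorem 1.2]{Mou25} and the local limit of \cite{Die} to all the maps considered here. We write $B_r(\mathfrak m,\eta)$ for the submap induced by the vertices within distance $r$ of $\eta(0)$, with the path $\eta|_{[-r,r]}$ marked.

\begin{theorem}\label{t:coupling}
If $r_m=o(m)$, then
\[\dtv\big(B_{r_m}(\mathbf M_m,\gamma(m+\cdot)),\,B_{r_m}(\Mb,\overline\gamma)\big)\xrightarrow[m\to\infty]{}0.\]
\end{theorem}

We obtain no rate of convergence, and we do not treat maps with large faces.

Empirical environments along an infinite geodesic were studied in Liouville quantum gravity by Basu, Bhatia and Ganguly \cite{BBG}. In the same setting, Bhatia and Kavvadias \cite{BK} proved results on extremal behaviour that hold along all geodesics. In the Brownian sphere, Miller and Qian \cite{MQ} showed that every geodesic agrees, away from its ends, with a geodesic between typical points. Their theorem does not pass directly to $M_n$, since two paths with the same scaling limit may stay much further apart than $k_n$. The main step towards Theorem~\ref{t:all} is to make this agreement exact in the discrete map.

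The general plan for Theorem~\ref{t:main} is that of \cite{Mou25}, and goes back to Curien and Le Gall \cite{CLG}: couple two pieces of the coding tree, show that they determine a ball, and compare with a map of intermediate size. We replace the exact computations by a Liouville argument and a local limit theorem. For Theorem~\ref{t:all}, we borrow from Curien, M\'enard and Miermont \cite{CMM} their way of finding cut points by skipping subtrees, and from \cite{MQ} the idea of trapping a geodesic in an X-shaped configuration.

Section~\ref{s:prelim} sets up the coding by mobiles. The trees are coupled in Section~\ref{s:trees}, and Section~\ref{s:loc} turns this into a coupling of balls. Theorems~\ref{t:main} and~\ref{t:coupling} are proved in Section~\ref{s:main}, and Theorem~\ref{t:all} in Section~\ref{s:all}. The appendix contains a tail estimate.

\section{Preliminaries}\label{s:prelim}

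\subsection{Planar maps and mobiles}

We regard a map as a length space with edges of length one, and extend finite paths by constants. We refer to \cite{GM} for the local GHPU metric, which is separable. We use three of its properties.
\begin{itemize}
\item GHPU convergence of compact length spaces implies local GHPU convergence.
\item If $B_r(\mathfrak m,\eta)=B_r(\mathfrak m',\eta')$ for two geodesics $\eta,\eta'$, then the distance between $[\mathfrak m,\eta]_k$ and $[\mathfrak m',\eta']_k$ tends to $0$ as $r/k\to\infty$.
\item Moving the curves by $o(1)$, uniformly on compact time intervals, does not change a limit.
\end{itemize}

Label the vertices of a positive map by $\ell(v)=d(v,v_*)-d(v_0,v_*)$. Subdivide every edge whose ends have the same label $i$ by a new vertex, called a \emph{flag}, with label $i+1$. This gives a bipartite map $\widetilde M$. The bijection of Bouttier, Di Francesco and Guitter \cite{BDG} encodes it by a \emph{mobile}. This is a plane tree rooted at $v_0$, whose white vertices are the vertices of $\widetilde M$ other than $v_*$, and whose black vertices are the faces. A \emph{corner} always means a corner of a white vertex. Corners are listed in contour order from the root, and the \emph{time} of a corner is its rank divided by the number of corners. We need the following facts.
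\begin{itemize}
\item From one corner to the next, the label decreases by at most one. It does not decrease when the second corner belongs to a flag.
\item The \emph{successor} of a corner is the next corner, in cyclic order, with a smaller label, or $v_*$ if there is none. The edges of $\widetilde M$ are non-crossing arcs joining each corner to its successor.
\item The chain of successors of a corner is a geodesic to $v_*$. For the root corner it is $\gamma$. Thus $\gamma(j)$ is the vertex of the first corner with label $-j$, and $|\gamma|>m$ if and only if $\min\ell\leq-m$.
\end{itemize}
In particular, a successor is never a flag, and the label of a flag corner is at least that of the last unflagged corner before it.

The unflagged white vertices form a plane tree $T$, with $|T|$ vertices. For $v\in T$, the submobile $\theta_v$ of descendants of $v$ occupies the interval between the first and last corners of $v$. The \emph{family} of $v$ is the part of the mobile between $v$ and its children in $T$, with labels measured relative to $\ell(v)$.

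\subsection{Random mobiles}\label{s:random}

Let $\P$ be the law of the mobile of $M$, and set
\[\P_n=\P(\,\cdot\mid|T|=n),\qquad \P_{n,m}=\P_n(\,\cdot\mid\min\ell\leq-m).\]
We write $C$ for constants depending only on $\mathbf q$. The abbreviation w.h.p.\ means with probability tending to one.

Under $\P$, the mobile is a multitype Galton--Watson tree \cite{Mie06}, and the families are i.i.d. Let $\chi$ be the number of children in a family, $\xi_1,\dots,\xi_\chi$ their relative labels, and $\Delta=\max_i|\xi_i|$. Criticality means that $\E\chi=1$. In the bipartite case, (H) requires that $\sigma^2=\mathrm{Var}\,\chi$ be finite, or equivalently that the degree of a black vertex have a second moment. Regularity means that the multitype offspring laws have exponential moments. In both cases,
\[0<\sigma^2<\infty,\qquad \E\Delta^4<\infty .\]
Indeed, in the regular case a family is a subcritical multitype tree, so its size has exponential moments, and hence so do $\chi$ and $\Delta$. In the bipartite case a white vertex has a geometric number of black children. The labels around a black vertex of degree $j$ are read off a simple random walk bridge of length $2j$, whose range has fourth moment $O(j^2)$.

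Define the probability measure $\nu(z)=\E\,\#\{i:\xi_i=z\}$. It has finite variance, since $\E[\chi\Delta^2]<\infty$. If flag labels are lowered by $1/2$, then reflecting the mobile and changing the signs of all labels preserves $\P$. Hence $\nu$ is symmetric. It is not the Dirac mass at $0$, and labels decrease by steps of one, so $\nu(1)=\nu(-1)>0$. By the many-to-one formula, sums over a generation of $T$ are computed with the random walk of step law $\nu$.

Let $\phi_N(j)$ be the probability that $N$ independent copies of $T$ have $j$ vertices in total, and let $\mathsf d$ be the gcd of the support of $\chi$. The cycle lemma, the local limit theorem and \cite[Lemma 2.1]{Jan} give, as $j\to\infty$ and uniformly in $N\equiv j \pmod{\mathsf d}$,
\begin{equation}\label{e:llt}
\phi_N(j)=\frac{\mathsf d\,N}{\sqrt{2\pi\sigma^2j^3}}\Big(e^{-N^2/(2\sigma^2j)}+o(1)\Big),\qquad \phi_N(j)\leq\frac Cj .
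\end{equation}
The height of $T$ satisfies $\P(\mathrm{ht}\geq i)\leq C/i$ and $\E_n[\mathrm{ht}^2]\leq Cn$ \cite{ADJ}. Under $\P_n$, the maximal number of children of vertices on an ancestral line is $O(\sqrt n)$ in probability. This follows from the convergence of the \L ukasiewicz paths of $T$ and of its mirror image.

\subsection{The Brownian sphere and the bigeodesic Brownian plane}\label{s:sphere}

Let $(\be,Z)$ be the normalized Brownian excursion and the head of the Brownian snake that it drives. Let $D$ be the pseudo-metric on the circle $[0,1]$ defining the Brownian sphere $\cS$, and let $\bp:[0,1]\to\cS$ be the projection. The volume of $\cS$ is the image of Lebesgue measure.

\begin{theorem}[\cite{LG13,Mar,ABA}]\label{t:input}
Under $\P_n$, consider the height in the mobile divided by a suitable multiple of $\sqrt n$, the label divided by $a_n$, and the distance in $M_n$ divided by $a_n$, as functions of the times of the corners. They converge jointly in distribution to $(\be,Z,D)$ for the uniform topology. The number of corners is $O(n)$ in probability, and the times of the first corners of the vertices of $T$ become uniformly distributed on $[0,1]$.
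\end{theorem}

Here a flag is identified with one of its neighbours when distances are measured. This joint statement is the form in which convergence to $\cS$ is established in these papers, by the method of \cite[Section 8]{LG13}. We note that the largest $\Delta$ in the tree is $o(a_n)$ in probability. In the bipartite case this holds because parent and child are at distance $2$ in the mobile. In the regular case it follows from the exponential tail of $\Delta$.

For $f\in\{\be,Z\}$, write $s\sim_ft$ if $f_s=f_t$ is the minimum of $f$ on one of the two arcs between $s$ and $t$. For $0<b<-\min Z$, let $\tau_b^-<\tau_b^+$ be the first and last times at which $Z=-b$. The following hold almost surely.
\begin{itemize}
\item[(B1)] $D(s,t)=0$ if and only if $s\sim_\be t$ or $s\sim_Zt$, and then $Z_s=Z_t$. No time has a non-trivial class for both relations \cite{LG07,LGP}.
\item[(B2)] There is a unique geodesic $\Gamma$ from $\bp(0)$ to the point of minimal label. It has zero volume, and $\Gamma(b)=\bp(\tau_b^-)=\bp(\tau_b^+)$ \cite{LG10}.
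\item[(B3)] For every geodesic $\eta:[0,L]\to\cS$, all $0<s<t<L$ and $\eps>0$, there is $\delta>0$ such that every geodesic from the $\delta$-ball around $\eta(s)$ to the $\delta$-ball around $\eta(t)$ contains $\eta([s+\eps,t-\eps])$ \cite[Theorem 1.7]{MQ}.
\end{itemize}

Call $b\in(0,-\min Z)$ \emph{generic} if $-b$ is not the value of a local minimum of $Z$. Then $Z$ takes values below $-b$ immediately after $\tau_b^-$ and immediately before $\tau_b^+$. A fixed number is almost surely not the value of a local minimum. Indeed, given $\be$, the restriction of $Z$ to a compact subinterval of $(0,1)$ is the sum of a non-degenerate Gaussian variable and an independent process.

By (B1) and (B2), any time coding an interior point of $\Gamma$ has a non-trivial $\sim_Z$-class. Therefore
\begin{equation}\label{e:leaf}
\text{if $\bp(s)$ is an interior point of $\Gamma$ and $s\sim_\be t$, then $s=t$.}
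\end{equation}
For generic $b$, the $\sim_Z$-class of $\tau_b^-$ is $\{\tau_b^-,\tau_b^+\}$, so these are the only times coding $\Gamma(b)$.

Let $\N_0$ be the excursion measure of the Brownian snake, and $W_*$ its minimal label. The only property of $\BP$ that we use is the following.

\begin{theorem}[\cite{Mou24}]\label{t:tangent}
Under $\N_0(\,\cdot\mid W_*<-1)$, the space $(\cS,AD,A^4\mathrm{vol},\Gamma(1+\cdot/A))$ converges in distribution to $\BP$ as $A\to\infty$, for the local GHPU topology.
\end{theorem}

Set $u(x)=\P(\min\ell\leq-x)$, so that $u(x)=1$ for $x\leq0$. The next statement is proved in the appendix. Estimates of this kind for general branching random walks are due to Leh\'ericy \cite{Leh}.

\begin{proposition}\label{p:tail}
There is $c_0>0$ such that $u(x)\sim c_0x^{-2}$, and
\begin{equation}\label{e:small}
\lim_{\delta\to0}\limsup_{x\to\infty}x^2\,\P(\min\ell\leq-x,\ |T|\leq\delta x^4)=0 .
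\end{equation}
Moreover, $[M^{(m)},\gamma]_m$ converges in distribution, for the GHPU topology, to $(\cS,D,\mathrm{vol},\Gamma)$ under $\N_0(\,\cdot\mid W_*<-1)$.
\end{proposition}

\subsection{The two sides of the geodesic}

Let $0\leq R<m$, and consider a mobile with $\min\ell\leq-m$. Take the vertices $v\in T$ with $\ell(v)\leq-m+R$ all of whose strict ancestors have labels above $-m+R$. Among those for which $\theta_v$ contains a label at most $-m$, select the first and the last. We call their submobiles $\theta^-(m,R)$ and $\theta^+(m,R)$. They are disjoint unless their roots coincide. In Sections~\ref{s:trees} and~\ref{s:loc}, we add $m$ to their labels, so that $\gamma(m)$ has label $0$.

A deterministic sequence of mobiles is \emph{convergent} if the conclusions of Theorem~\ref{t:input} hold along it, its largest $\Delta$ is $o(a_n)$, its limit satisfies (B1)--(B3), and every rational $b\in(0,-\min Z)$ is generic. By Skorokhod's theorem, we may take mobiles of law $\P_n$ to form such a sequence almost surely. In a convergent sequence, two corners of the same vertex have $\sim_\be$-equivalent limiting times.

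\begin{lemma}\label{l:pos}
Consider a convergent sequence and a generic $b$. Suppose that $m/a_n\to b$ and $R/a_n\to\beta\in[0,b)$.
\begin{enumerate}
\item If $\beta=0$, the time interval of $\theta^\pm(m,R)$ shrinks to $\tau_b^\pm$.
\item If $\beta>0$, it contains a fixed neighbourhood of $\tau_b^\pm$ for large $n$.
\item The times of the corners at distance $o(a_n)$ from $\gamma(m)$ accumulate only at $\tau_b^-$ and $\tau_b^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first and last unflagged corners with label at most $-m$ lie in $\theta^-$ and $\theta^+$ respectively. Since $b$ is generic, their times tend to $\tau_b^-$ and $\tau_b^+$. Any limit $[s,t]$ of the interval of $\theta^\pm$ thus contains $\tau_b^\pm$, and satisfies $s\sim_\be t$ and $Z_s=Z_t=-b+\beta$. This gives the second point.

If $\beta=0$, the definition of $\tau_b^\pm$ forces $s=\tau_b^-$ for $\theta^-$, and $t=\tau_b^+$ for $\theta^+$. Then $s=t$ by \eqref{e:leaf}. The third point holds because only $\tau_b^-$ and $\tau_b^+$ code $\Gamma(b)$.
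\end{proof}

\section{Coupling trees}\label{s:trees}

\subsection{Loss of memory along the spine}

Let $\Q^x$ be the law of the mobile with root label $x$, conditioned on $\min\ell\leq0$. Up to a shift of the labels, it is $\P(\,\cdot\mid\min\ell\leq-x)$. Let $\lambda_R^\pm$ be the law of $\theta^\pm(2R,R)$ under $\Q^{2R}$.

\begin{lemma}\label{l:memory}
As $R\to\infty$, the law of $\theta^\pm(x,R)$ under $\Q^x$ is at total variation distance $o(1)$ from $\lambda_R^\pm$, uniformly in $x\geq2R$. Under $\lambda_R^\pm$, the root label $y$ satisfies $R-y=O(1)$ in probability, and given $y$ the mobile has law $\Q^y$.
\end{lemma}

\begin{proof}
We treat $\theta^-$. For $\theta^+$, reverse the order of the children.

Starting from the root, move repeatedly to the first child whose submobile contains a non-positive label. The labels met form a Markov chain $Y$, with transitions from $x\geq1$ given by
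\[\Pi(x,y)=K(x,y)\frac{u(y)}{u(x)},\qquad K(x,y)=\E\Big[\sum_{i\leq\chi}\mathbf 1_{\{x+\xi_i=y\}}\prod_{j<i}\big(1-u(x+\xi_j)\big)\Big]\leq\nu(y-x).\]
Let $Y_{[R]}$ be its first value in $(-\infty,R]$. Given $Y_{[R]}=y$, the mobile $\theta^-$ has law $\Q^y$, so it suffices to study $Y_{[R]}$. By dominated convergence, Proposition~\ref{p:tail} and Scheff\'e's lemma,
\begin{equation}\label{e:step}
\Pi(x,x+\cdot)\longrightarrow\nu\quad\text{in $\ell^1(\Z)$, as }x\to\infty .
\end{equation}

We first bound the overshoot. The expected number of visits of $Y$ to $y>R$ before entering $(-\infty,R]$ is largest when $Y$ starts from $y$. Along a loop from $y$ to $y$, the factors $u$ cancel, and $K\leq\nu$. This expectation is therefore at most the Green function at $(y,y)$ of the $\nu$-walk killed in $(-\infty,R]$. The latter is an effective resistance, and is at most $(y-R)/\nu(1)$.

Next, $\Pi(y,z)\leq C\nu(z-y)$ for $z\geq y/2$, while $\Pi(y,(-\infty,y/2))\leq\P(\Delta>y/2)/u(y)$. Summing over the last position $y>R$, we obtain for all $x>R$ and $A\geq0$
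\begin{equation}\label{e:over}
\Q^x(Y_{[R]}<R-A)\leq C\sum_{i\geq1}i\,\nu\big((-\infty,-A-i)\big)+C\sum_{y>R}y^3\,\P(\Delta>y/2).
\end{equation}
The first sum tends to $0$ as $A\to\infty$, because $\nu$ has finite variance. The second tends to $0$ as $R\to\infty$, because $\E\Delta^4<\infty$. This proves the claim on the root label.

Now choose any sets $E_R\subset\Z$, and put $h_R(z)=\Q^{2R+z}(Y_{[R]}\in E_R)$ for $z>-R$. By \eqref{e:step}, every subsequential pointwise limit of $h_R$ is a bounded $\nu$-harmonic function on $\Z$. The walk is irreducible and recurrent, so this limit is constant. Hence, for each fixed $z$, the laws of $Y_{[R]}$ under $\Q^{2R+z}$ and $\Q^{2R}$ are at total variation distance $o(1)$. For general $x\geq2R$, apply the Markov property when $Y$ enters $(-\infty,2R]$, and use \eqref{e:over} at level $2R$.
\end{proof}

\subsection{Asymptotic independence of the two sides}

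\begin{proposition}\label{p:trees}
Let $R\to\infty$.
\begin{enumerate}
\item Suppose that $R=o(m)$ and $m=O(a_n)$. Under $\P_{n,m}$, the mobiles $\theta^-(m,R)$ and $\theta^+(m,R)$ are disjoint w.h.p., and their joint law is at total variation distance $o(1)$ from $\lambda_R^-\otimes\lambda_R^+$.
\item Suppose that $R=o(a_n)$, $m/a_n\to b$ and $m'/a_n\to b'$, with $0<b<b'$. Under $\P_{n,m'}$, the joint law of the pairs $\theta^\pm(m,R)$ and $\theta^\pm(m',R)$ is at total variation distance $o(1)$ from $(\lambda_R^-\otimes\lambda_R^+)^{\otimes2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Macroscopic distances.} We prove the second point. Deleting the level $m$ from the argument gives the first point in the case where $m/a_n$ has a positive limit.

Choose $R'=o(a_n)$ such that $R'\geq4R$ and, w.h.p., every $\Delta$ is at most $R'/2$. Consider the four mobiles
\[\theta^-(m,R'),\quad\theta^-(m',R'),\quad\theta^+(m',R'),\quad\theta^+(m,R').\]
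By Lemma~\ref{l:pos}, w.h.p.\ they are disjoint and appear in this order, and their shifted root labels lie in $[R'/2,R']$. Their total size $\Sigma$, counted in vertices of $T$, is $o(n)$ in probability. Choose $s_n=o(n)$ with $s_n/R'^4\to\infty$ and $\Sigma\leq s_n$ w.h.p.

Let $N$ be the number of maximal submobiles $\theta_v$ lying entirely between $\theta^-(m',R')$ and $\theta^+(m',R')$. Their roots are children of vertices on two ancestral lines, so $N=O(\sqrt n)$ in probability. Define the \emph{skeleton} by erasing these $N+4$ submobiles, while keeping and marking their roots. The total size $n'$ of the erased submobiles is determined by the skeleton. Since $\tau_{b'}^-<\tau_{b'}^+$ and the height is $o(n)$, we have
\begin{equation}\label{e:skel}
n'\geq\delta n\quad\text{and}\quad1\leq N\leq\sqrt n/\delta
\end{equation}
with probability arbitrarily close to $1$ for large $n$, provided that $\delta$ is small.

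Fix such a skeleton. It is observed exactly when the two outer mobiles have their minimum in $(-m',-m]$ and the two inner ones reach $-m'$. There is no constraint on the other $N$ submobiles. Under $\P$, given the skeleton, the $N+4$ submobiles are therefore independent. Let $\pi$ be the resulting product law of the four distinguished ones. Each of its factors is within $o(1)$ of some $\Q^y$ with $y\in[R'/2,R']$, because $u(y+m'-m)/u(y)\to0$. In particular,
\[\pi(\Sigma>s_n)\leq CR'^2s_n^{-1/2}+o(1)\longrightarrow0 .\]

Conditioning on $|T|=n$ reweights $\pi$ by $\phi_N(n'-\Sigma)$. Every tree has size congruent to $1$ modulo $\mathsf d$, so the congruence in \eqref{e:llt} always holds. By \eqref{e:llt} and \eqref{e:skel}, this weight is constant up to a factor $1+o(1)$ on $\{\Sigma\leq s_n\}$. That event has probability $1-o(1)$ under $\pi$. It also has probability $1-o(1)$ under the reweighted law, outside a set of skeletons of vanishing probability. The two laws are thus at total variation distance $o(1)$. Finally, $\theta^\pm(m,R)$ is obtained from $\theta^\pm(m,R')$ by the operation of Lemma~\ref{l:memory}, and likewise for $m'$. Since $R'/2\geq2R$, that lemma concludes this case.

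\smallskip
\emph{Small distances.} By passing to subsequences, it remains to prove the first point when $m=o(a_n)$. We give the root label $m$, and first work with Kesten's infinite tree. It has a spine $v_0,v_1,\dots$, whose families are i.i.d.\ and biased by $\chi$. The vertex $v_{i+1}$ is a uniform child of $v_i$, and the other children carry independent mobiles of law $\P$, suitably shifted. The labels $S_i=\ell(v_i)$ form a $\nu$-walk.

Fix $\beta\in(0,1/2)$, and let $J$ be the first time at which $S_i\leq2\beta m$. Then $J=O(m^2)$ in probability. Since $\E[\chi\Delta^2]<\infty$, w.h.p.\ the families of $v_0,\dots,v_{J-1}$ all have $\Delta\leq\beta m$. The children of $v_i$, for $i<J$, then have labels in $[\beta m,2S_i]$.

Let $\epsilon_i$ be the indicator that $v_{i+1}$ is not a first child. These variables are i.i.d.\ with positive mean. Given the families on the spine, the probability that no mobile grafted to the left of the spine before $J$ reaches $0$ is at most
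\[\exp\Big(-C^{-1}\sum_{i<J}\epsilon_iS_i^{-2}\Big).\]
By Donsker's theorem and the law of large numbers, the sum converges in distribution to a positive multiple of $\int B_t^{-2}\,dt$, where $B$ is a Brownian motion run from $1$ until it hits $2\beta$. This integral tends to infinity almost surely as $\beta\to0$. The same argument applies on the right.

Thus, with probability arbitrarily close to $1$ if $\beta$ is small, some mobile grafted before $J$ reaches $0$ on each side. Take the first such mobile on the left and the last on the right, in contour order. Given the families on the spine and the list of grafted mobiles that reach $0$, these two are independent, with laws $\Q^y$ and $\Q^{y'}$, where $y,y'\geq\beta m\geq2R$. They contain $\theta^-$ and $\theta^+$ respectively, and Lemma~\ref{l:memory} applies.

There are $O(m^2)$ mobiles grafted before $J$, so their heights in $T$ are $O(m^2)$ in probability. Choose $g$ with $m^2\ll g\ll\sqrt n$. The preceding construction is w.h.p.\ determined by the first $g$ generations. The law of these generations under $\P_n$ has density
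\[\frac{\phi_z(n-s)}{z\,\phi_1(n)}\]
with respect to their law in Kesten's tree, where $z$ is the size of generation $g$ and $s$ is the number of earlier vertices. In Kesten's tree, $\E z=O(g)$ and $\E s=O(g^2)$. By \eqref{e:llt} the density tends to $1$ in probability, so the two laws can be coupled w.h.p., as in \cite{Ker}. In particular, $\P_n(\min\ell\leq-m)\to1$. Letting $\beta\to0$ completes the proof.
\end{proof}

\section{Localization lemma}\label{s:loc}

We now show that the pair $(\theta^-,\theta^+)$ determines a ball around $\gamma(m)$. Fix $r\geq1$ and put $s=2r+1$. All labels are shifted by $m$, and we assume that $\theta^-$ and $\theta^+$ are disjoint.

Call a corner \emph{outer} if it comes before $\theta^-$ or after $\theta^+$. The mobile is \emph{shielded} if all outer corners have labels above $s+1$. Let $\Lambda$ be the list of the corners of $\theta^+$ followed by those of $\theta^-$. A corner of $\Lambda$ is \emph{safe} if it is both preceded and followed in $\Lambda$ by corners with smaller labels.

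Form a graph $G$ on the white vertices of $\theta^-$ and $\theta^+$, by joining each corner with label at most $s+1$ to the next corner of $\Lambda$ with a smaller label, if there is one. Let $o$ be the vertex of the first corner of $\theta^-$ with label $0$. The pair is \emph{closed} if $o$ exists and all corners of all vertices within distance $s$ of $o$ in $G$ are safe. This property depends only on the pair.

\begin{lemma}\label{l:det}
Suppose that the mobile is shielded. The pair is closed if and only if all corners within distance $s$ of $\gamma(m)$ in $\widetilde M$ belong to $\Lambda$ and are safe. In that case, $B_r(M,\gamma(m+\cdot))$ is a function of the pair, and this function depends only on $r$.
\end{lemma}

\begin{proof}
Shielding gives $o=\gamma(m)$. Let $c$ be a safe corner with label at most $s$, and let $c'$ and $c''$ be corners with smaller labels that precede and follow it in $\Lambda$. In $\widetilde M$, every arc incident to $c$ has its other end in the cyclic interval from $c'$ to $c''$, at a corner with label at most $s+1$. This interval differs from the corresponding interval of $\Lambda$ only by outer corners, whose labels exceed $s+1$. So $c$ has the same incident arcs, in the same order, in $G$ and in $\widetilde M$.

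Vertices within distance $s$ of $o$ in $\widetilde M$ have labels at most $s$, and a vertex of $\theta^\pm$ has all its corners in $\Lambda$. Under either condition, induction on the radius shows that the balls of radius $s$ in $G$ and in $\widetilde M$ coincide. Erasing the flags yields the ball of radius $r$ in $M$. For $|i|\leq r$, the vertex $\gamma(m+i)$ is given by the first corner of $\theta^-$ with label $-i$, so the marked path is also determined.
\end{proof}

\begin{lemma}\label{l:closed}
If $r=o(R)$, then a pair with law $\lambda_R^-\otimes\lambda_R^+$ is closed w.h.p.
\end{lemma}

\begin{proof}
Fix $\beta\in(0,1)$, put $m=\lceil R/\beta\rceil$, and choose $n$ with $a_n\sim m$. Realize mobiles of law $\P_{n,m}$ as a convergent sequence, for which $b=1$ is generic. By Lemma~\ref{l:pos}, $\theta^\pm$ eventually contains a fixed neighbourhood of $\tau_1^\pm$. At the limiting times of the outer corners, $Z$ is then bounded away from $-1$, so the mobile is eventually shielded.

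The corners within distance $s$ of $\gamma(m)$ have times tending to $\tau_1^-$ or $\tau_1^+$, and labels at least $-s$. By genericity, there are corners with labels below $-s$ at a fixed time of $\theta^+$ before $\tau_1^+$, and at a fixed time of $\theta^-$ after $\tau_1^-$. If the two mobiles are disjoint, all corners of the ball are therefore safe. By Lemma~\ref{l:det},
\[\P_{n,m}(\theta^-\text{ and }\theta^+\text{ are disjoint, and the pair is not closed})\longrightarrow0 .\]
This remains true if $\beta$ tends to $0$ slowly enough. Then $R=o(m)$, and Proposition~\ref{p:trees} applies.
\end{proof}

\begin{lemma}\label{l:shield}
If $r=o(R)$, $R=o(m)$ and $m=O(a_n)$, then under $\P_{n,m}$ the mobile is shielded w.h.p.
\end{lemma}

\begin{proof}
Put $m_1=m-s-1$ and $R_1=R-s-1$, so that $m_1-R_1=m-R$. We work under $\P_{n,m_1}$. By Proposition~\ref{p:trees} and Lemma~\ref{l:memory}, $\theta^\pm(m_1,R_1)$ is close in total variation to a mixture of the laws $\Q^y$ with $y\geq R_1/2$. Since $u(y+s+1)/u(y)\to1$ uniformly in such $y$, both mobiles w.h.p.\ reach the level of $\gamma(m)$. They then coincide with $\theta^\pm(m,R)$, up to the shift of labels.

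By the definition of $\theta^\pm(m_1,R_1)$, all unflagged outer corners lie strictly above the level of $\gamma(m_1)$. So does the root of $\theta^+$, and hence so do the outer flags. This is the shielding property. The statement passes to $\P_{n,m}$ because $\P_n(\min\ell\leq-m)$ is bounded below, by Theorem~\ref{t:input}.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:coupling}}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:coupling}]
Let $\mu_{n,m}^r$ be the law of $B_r(M,\gamma(m+\cdot))$ under $\P_{n,m}$. Consider two sequences $(n,m)$ and $(n',m')$ with $m=O(a_n)$ and $m'=O(a_{n'})$, and let $1\leq r\ll\min(m,m')$. Choose $R$ with $r\ll R\ll\min(m,m')$. By Proposition~\ref{p:trees} and Section~\ref{s:loc}, both balls are w.h.p.\ the same function of a pair with law $\lambda_R^-\otimes\lambda_R^+$. Hence
\begin{equation}\label{e:cauchy}
\dtv(\mu^r_{n,m},\mu^r_{n',m'})\longrightarrow0 .
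\end{equation}

For fixed $r$, this shows that $\mu^r_{n,m}$ converges in total variation, to a law that does not depend on the sequence. These limits are consistent as $r$ varies. They define an infinite, locally finite map $\Mb$ with a marked path $\overline\gamma$. This path is a geodesic, because its restrictions are geodesics in all the balls. When $r$ varies with $m$, choose $m'$ so large, and $n'$ of order $m'^4$, that $\mu^r_{n',m'}$ is within $1/m$ of the law of $B_r(\Mb,\overline\gamma)$. Then \eqref{e:cauchy} gives the theorem for the fixed-size model.

Since the sequence $n(m)$ was arbitrary, the convergence is uniform in $n\geq\delta m^4$ for each $\delta>0$. Letting $n\to\infty$ with $m$ fixed gives the result for $M_\infty$. The law of $M^{(m)}$ is a mixture of the laws $\P_{n,m}$, and by \eqref{e:small} the values $n<\delta m^4$ carry a weight that is arbitrarily small with $\delta$. This gives the result for $M^{(m)}$.
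\end{proof}

The second point of Proposition~\ref{p:trees} gives, in the same way, a statement about two balls.

\begin{proposition}\label{p:two}
Suppose that $m/a_n\to b$ and $m'/a_n\to b'$, with $0<b<b'$, and that $r=o(a_n)$. Under $\P_{n,m'}$, the joint law of $B_r(M,\gamma(m+\cdot))$ and $B_r(M,\gamma(m'+\cdot))$ is at total variation distance $o(1)$ from that of two independent copies of $B_r(\Mb,\overline\gamma)$.
\end{proposition}

\begin{proof}
The density of $\P_{n,m'}$ with respect to $\P_{n,m}$ is bounded. Thus disjointness and shielding hold w.h.p.\ at both levels, and Lemmas~\ref{l:det} and~\ref{l:closed} apply to both pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix a large $A$, and put $m=\lfloor Ak\rfloor$ and $r=\lfloor\sqrt A\,k\rfloor$. By Theorem~\ref{t:coupling} and a diagonal argument,
\[\lim_{A\to\infty}\limsup_{k\to\infty}\dtv\big(B_r(M^{(m)},\gamma(m+\cdot)),B_r(\Mb,\overline\gamma)\big)=0 .\]
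So the Prokhorov distance between the laws of $[\Mb,\overline\gamma]_k$ and $[M^{(m)},\gamma(m+\cdot)]_k$ tends to $0$ in the same double limit. By Proposition~\ref{p:tail}, the second space converges as $k\to\infty$ to the space of Theorem~\ref{t:tangent}, which in turn converges to $\BP$ as $A\to\infty$. This proves the first assertion. The second follows from it and from Theorem~\ref{t:coupling}, with $r_m=\lceil\sqrt{mk_m}\rceil$.
\end{proof}

\section{From the left-most geodesic to all geodesics}\label{s:all}

In this section labels are not shifted. We fix $k_n$ as in Theorem~\ref{t:all}, and put $K_n=\lceil\sqrt{k_n}\rceil$.

\subsection{A law of large numbers}

\begin{lemma}\label{l:lln}
Let $F$ be bounded and Lipschitz for the local GHPU metric. Under $\P_n$,
\[\frac1{a_n}\max_{j\leq|\gamma|}\Big|\sum_{0\leq m<j}\Big(F\big([M_n,\gamma(m+\cdot)]_{k_n}\big)-\E F(\BP)\Big)\Big|\longrightarrow0\quad\text{in probability}.\]
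\end{lemma}

\begin{proof}
Let $X_n(b)$ be the summand with $m=\lfloor ba_n\rfloor$ if $m<|\gamma|$, and $0$ otherwise. Proposition~\ref{p:two} with $r=\lceil\sqrt{k_na_n}\rceil$, together with Theorem~\ref{t:main}, gives $\E_n[X_n(b)X_n(b')]\to0$ for $0<b<b'$. By dominated convergence, $\int_0^bX_n$ tends to $0$ in $L^2$ for every $b$. These integrals are uniformly Lipschitz in $b$, and $|\gamma|/a_n$ is tight.
\end{proof}

\subsection{Cut points}

We show that geodesics to $v_*$ that come close to $\gamma$ must then meet it very often. The exploration below adapts that of \cite{CMM}.

Let $0<\beta<b$, $m=\lfloor ba_n\rfloor$ and $R=\lfloor\beta a_n\rfloor$, and suppose that $\min\ell\leq-m$. In the depth-first order of $T$, let $w_m$ be the first vertex after $\theta^-(m,R)$ with label at most $-m$. Let $w_{i+1}$ be the first vertex after $\theta_{w_i}$ with label at most $-i-1$, for as long as such vertices exist. Set
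\[h_i=\ell(w_i)-\min_{\theta_{w_i}}\ell .\]
An integer $j>m$ is \emph{covered} if $i+h_i\geq j$ for some $i\in[m,j)$ such that $w_i$ exists. Otherwise it is \emph{free}.

\begin{lemma}\label{l:free}
Under $\P_n$, the number of $j\in(m+K_n,|\gamma|)$ such that every integer of $[j-K_n,j]$ is covered is $o(a_n)$ in probability.
\end{lemma}

\begin{proof}
Under $\P$, reveal the families in depth-first order. The ranks of the $w_i$ are stopping times, and the submobiles $\theta_{w_i}$ are explored one after the other. Given $\min\ell\leq-m$, we can therefore complete the $h_i$ into an i.i.d.\ sequence indexed by $\Z$, with tail $u$.

For this sequence, the set of $j$ such that $i+h_i<j$ for all $i<j$ is stationary and ergodic. Its density is $\prod_{x\geq1}(1-u(x))$, which is positive by Proposition~\ref{p:tail}. The probability $\psi(K)$ that this set misses a given interval of length $K$ thus tends to $0$ as $K\to\infty$.

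Fix $\delta>0$, and let $i_0=\lfloor(1-\delta)n\rfloor$. If an event $E$ is determined by the families of the first $i_0$ vertices, then \eqref{e:llt} gives
\[\P_n(E)\leq\frac{\sup_N\phi_N(n-i_0)}{\phi_1(n)}\,\P(E)\leq\frac{C\sqrt n}{\delta}\,\P(E).\]
Let $E_j$ be the event that these families already show that $\min\ell\leq-m$ and that $[j-K_n,j]$ is covered. Then $\P(E_j)\leq u(m)\psi(K_n)$. Since $\sqrt n\,u(m)$ is bounded, $\P_n(E_j)\to0$ uniformly in $j$.

By Theorem~\ref{t:input}, all vertices with label at most $-m$ are among the first $i_0$, with probability arbitrarily close to $1$ if $\delta$ is small. In that case $E_j$ occurs whenever $[j-K_n,j]$ is covered. Markov's inequality and the tightness of $|\gamma|/a_n$ finish the proof.
\end{proof}

In the next two lemmas, the rescaled maps and their limit are embedded in a common compact metric space, in such a way that the codings by $[0,1]$ converge uniformly.

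\begin{lemma}\label{l:funnel}
Consider a convergent sequence for which the conclusion of Lemma~\ref{l:free} holds for all rational $0<\beta<b$. Let $0<b<b'<-\min Z$, with $b$ rational. There are sets $\cC_n$ of integers in $(b'a_n,|\gamma|)$ with the following properties.
\begin{enumerate}
\item All but $o(a_n)$ integers of this interval are within distance $K_n$ of $\cC_n$.
\item Let $\zeta_n$ be geodesics ending at $v_*$, converging to a geodesic that has $\Gamma(b)$ as an interior point. For large $n$, $\zeta_n$ visits $\gamma(j)$ for every $j\in\cC_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the first point of Lemma~\ref{l:pos} and a diagonal argument, there is a rational $\beta>0$ such that, for large $n$, all labels in $\theta^\pm=\theta^\pm(m,R)$ exceed $-b'a_n$. Let $\cC_n$ be the set of free integers in $(b'a_n,|\gamma|)$. The first property is immediate.

For large $n$, the roots of $\theta^\pm$ and all outer corners have labels above $-m$. Since labels decrease by steps of one, induction shows that $\ell(w_i)=-i$, and that all strict ancestors of $w_i$ have larger labels.

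Fix $j\in\cC_n$. No label at most $-j$ occurs in $\theta^-$, or in any $\theta_{w_i}$ with $i<j$. Nor does one occur before $\theta^-$, or among the vertices passed over while searching for $w_m,\dots,w_j$. But the label $-j$ does occur in the tree. Hence $w_m,\dots,w_j$ exist, and $w_j$ is the first vertex with label $-j$. That is, $w_j=\gamma(j)$.

Let $x_i$ be the vertex of $\zeta_n$ with label $-i$. We claim that for $m\leq i\leq j$:
\begin{center}
$x_i\in\theta^+$, or $x_i=w_i$, or all corners of $x_i$ precede the first corner of $w_i$.
\end{center}
For $i=m$, the vertex $x_m$ converges to $\Gamma(b)$, so it lies in $\theta^-\cup\theta^+$ by Lemma~\ref{l:pos}. Assume the claim for some $i<j$. The edge from $x_i$ to $x_{i+1}$ joins a corner $c$ of $x_i$ to its successor $c'$. Suppose that $c'\notin\theta^+$.
\begin{itemize}
\item If $c\in\theta^+$, the arc passes over all outer corners, and $c'$ is the first corner of the mobile with label $-i-1$.
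\item If $c\notin\theta^+$, then $c$ precedes the first corner of $w_{i+1}$, which has label $-i-1$.
\end{itemize}
In both cases $c'$ is not later than the first corner of $w_{i+1}$. The vertex $x_{i+1}$ is not a strict ancestor of $w_{i+1}$, since it has the same label. So either it equals $w_{i+1}$, or all its corners come earlier. This proves the claim.

For $i=j$, the first and third alternatives are excluded by the labels. Thus $x_j=\gamma(j)$.
\end{proof}

\subsection{A crossing lemma}

\begin{lemma}\label{l:cross}
Consider a convergent sequence, and $0<b_0<b_1<-\min Z$ with $b_0$ generic. Let $e_1,e_2$ be unflagged corners whose times converge to $s_1,s_2$, where
\[\tau_{b_0}^-<s_1<s_2<\tau_{b_0}^+,\qquad Z>-b_1\text{ on }[0,s_1]\cup[s_2,1],\qquad\bp(s_1),\bp(s_2)\notin\Gamma .\]
If the paths $\zeta_n$ converge uniformly to $\Gamma|_{[b_0,b_1]}$, then for large $n$ they meet the chain of successors of $e_1$ or that of $e_2$.
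\end{lemma}

\begin{proof}
Let $I$ be the cyclic interval of corners starting at $e_2$ and ending just before $e_1$. View $\zeta_n$ as a path in $\widetilde M$. For large $n$, its first vertex has its corners in $I$, by Lemma~\ref{l:pos}. Its last vertex has none there, because of its label.

Suppose that, for infinitely many $n$, some vertex of $\zeta_n$ has corners both in $I$ and outside $I$. We would obtain times $s\in[0,s_1]\cup[s_2,1]$ and $t\in[s_1,s_2]$ with $s\sim_\be t$ and $\bp(s)\in\Gamma([b_0,b_1])$. By \eqref{e:leaf}, $s=t\in\{s_1,s_2\}$, which contradicts the assumptions.

For large $n$, the path therefore uses an arc from a corner $c$ to its successor $c'$, with exactly one of them in $I$. The cyclic interval $(c,c']$ contains $e_1$ or $e_2$, and all labels in $[c,c')$ exceed that of $c'$. So $c'$ lies on the chain of successors of $e_1$ or $e_2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:all}}

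\emph{Step 1: many codings of the same map.} Sample i.i.d.\ uniform vertices $x_n^1,x_n^2,\dots$ of $M_n$. For $i\neq j$, mark the map at $x_n^j$, and root it at a uniform edge leaving $x_n^i$ towards $x_n^j$. This is possible w.h.p., and gives a mobile $\mathfrak t_n^{ij}$.

Given the underlying map, with vertex set $V$ and edge set $E$, the law $\P_n$ is uniform on at most $|E||V|$ choices of root and marked vertex. Our sampling gives each choice probability at most $|V|^{-2}$. The density is thus at most $|E|/|V|$, which is tight by Theorem~\ref{t:input}. Consequently, every event that holds w.h.p.\ under $\P_n$ holds w.h.p.\ for $\mathfrak t_n^{ij}$. Moreover, every subsequential limit of its coding functions has a law absolutely continuous with respect to that of $(\be,Z,D)$.

It suffices to show that every subsequence has a further subsequence along which the theorem holds. By tightness and Skorokhod's theorem, we may assume that almost surely, for all $i\neq j$:
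\begin{itemize}
\item the sequence $\mathfrak t_n^{ij}$ is convergent;
\item it satisfies the conclusion of Lemma~\ref{l:lln} for a countable convergence-determining family of functions $F$, and that of Lemma~\ref{l:free} for all rational parameters;
\item the times of the first corners of the other sampled vertices converge to a dense set of times, none of which codes a point of $\Gamma$.
\end{itemize}
The last item holds because these limiting times are i.i.d.\ uniform and independent of the limiting coding.

Fix such a realization, and let $\eta_n$ be any geodesics with $|\eta_n|\geq cn^{1/4}$. We must show that $\mathcal E_{k_n}(\eta_n)\to\mathrm{Law}(\BP)$, and we may extract subsequences freely. By the Arzel\`a--Ascoli theorem, we may embed the rescaled maps and their limit $\cS$ in one compact space, so that all the codings converge uniformly and $\eta_n$ converges to a geodesic $\eta:[0,L]\to\cS$, with $L>0$.

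The limits of the sampled vertices are called \emph{sample points}, and they are dense in $\cS$. For a sample point $x$, we write $x_n$ for the corresponding vertex. By (B2), two sample points $x,y$ are joined by a unique geodesic $\Gamma_{xy}$.

\smallskip
\emph{Step 2: two crossings.} Fix $0<\eps<L/20$. By (B3), there are sample points $x,y$ such that $\Gamma_{xy}$ contains $\eta([\eps,L-\eps])$, traversed in the same direction. Let $\delta<\eps$ be given by (B3) for $s=2\eps$, $t=L-2\eps$ and this $\eps$.

In the coding rooted at $x$ and marked at $y$, write $\eta(2\eps)=\Gamma(b)$. Choose a rational $b_0\in(b-\eps,b)$, and put $b_1=b+\eps$. Choose two sample points whose times are very close to $\tau_b^-$ and $\tau_b^+$ respectively. They are then within $\delta$ of $\eta(2\eps)$, and their first corners satisfy the assumptions of Lemma~\ref{l:cross}.

After extraction, we obtain a sample point $x'$ within $\delta$ of $\eta(2\eps)$, and vertices $p_n\in\eta_n$, such that $p_n$ lies on a geodesic from $x'_n$ to $y_n$ and converges to a point of $\eta([\eps,3\eps])$. The coding rooted at $y$ and marked at $x$ gives in the same way a sample point $y'$ within $\delta$ of $\eta(L-2\eps)$, and vertices $q_n\in\eta_n$. The vertex $q_n$ lies on a geodesic from $y'_n$ to $x_n$, and converges to a point of $\eta([L-3\eps,L-\eps])$.

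Each of $\Gamma_{x'y'}$, $\Gamma_{x'y}$ and $\Gamma_{xy'}$ contains $\eta([3\eps,L-3\eps])$. For the first, this follows from the choice of $\delta$. The second passes through $\lim p_n\in\Gamma_{xy}$, and follows $\Gamma_{xy}$ from there by uniqueness. The third is treated likewise.

\smallskip
\emph{Step 3: exact confluence.} Apply Lemma~\ref{l:funnel} to the coding rooted at $x'$ and marked at $y'$, with $\Gamma(b)$ and $\Gamma(b')$ in $\eta((3\eps,4\eps))$. Write $\gamma'_n$ for its left-most geodesic, and $\cC_n$ for the resulting sets. We obtain vertices $z_n\to\eta(5\eps)$ which, for large $n$, lie on every geodesic from $x'_n$ to $y'_n$, and on every geodesic from $x_n$ to $y'_n$.

Exchanging the roles of the two ends gives vertices $z'_n\to\eta(L-5\eps)$ lying on every geodesic from $x'_n$ to $y'_n$, and on every geodesic from $x'_n$ to $y_n$.

Take a geodesic from $x'_n$ to $y_n$ through $p_n$. It visits $z'_n$, and its part up to $z'_n$ extends to a geodesic from $x'_n$ to $y'_n$. This part therefore contains $z_n$, which comes after $p_n$, as their limits show. Similarly, a geodesic from $x_n$ to $y'_n$ through $q_n$ visits $z_n$ before $q_n$. Hence
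\begin{align*}
d(x'_n,y'_n)&=d(x'_n,z_n)+d(z_n,y'_n)\\
&=d(x'_n,p_n)+d(p_n,z_n)+d(z_n,q_n)+d(q_n,y'_n)\\
&\geq d(x'_n,p_n)+d(p_n,q_n)+d(q_n,y'_n).
\end{align*}
So the part of $\eta_n$ between $p_n$ and $q_n$ extends to a geodesic $\zeta_n$ from $x'_n$ to $y'_n$. By Lemma~\ref{l:funnel}, $\zeta_n(j)=\gamma'_n(j)$ for every $j\in\cC_n$.

\smallskip
\emph{Step 4: comparison of the environments.} Let $U_n$ be uniform among the integer times at which $\zeta_n$ runs from $z_n$ to $z'_n$. By the conclusion of Lemma~\ref{l:lln}, $[M_n,\gamma'_n(U_n+\cdot)]_{k_n}$ converges in distribution to $\BP$. The only randomness here is $U_n$.

The function $f_n(t)=d(\zeta_n(t),\gamma'_n(t))$ is $2$-Lipschitz. Call an integer $t\in(b'a_n,|\gamma'_n|)$ \emph{bad} if $f_n(t)>2K_n$. By Lemma~\ref{l:funnel}, there are $o(a_n)$ bad times. Fix $A,\alpha>0$. If $f_n$ exceeds $\alpha k_n$ somewhere within $Ak_n$ of $U_n$, then for large $n$ there are at least $\alpha k_n/4$ bad times within $(A+\alpha)k_n$ of $U_n$. The expected number of bad times in this window is $o(k_n)$. Therefore
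\[k_n^{-1}\sup_{|t-U_n|\leq Ak_n}f_n(t)\longrightarrow0\quad\text{in probability}.\]
It follows that $[M_n,\zeta_n(U_n+\cdot)]_{k_n}$ also converges in distribution to $\BP$.

The paths $\zeta_n$ and $\eta_n$ coincide between $p_n$ and $q_n$, and the part between $z_n$ and $z'_n$ makes up a fraction $1-10\eps/L+o(1)$ of $\eta_n$. Along our subsequence,
\[\limsup_n d_{\mathrm P}\big(\mathcal E_{k_n}(\eta_n),\mathrm{Law}(\BP)\big)\leq10\eps/L .\]
Since $\eps$ is arbitrary, the theorem follows. \qed

\begin{remark}
Theorem~\ref{t:all} holds for uniform rooted $p$-angulations, for every $p\geq3$, with no positivity condition. Indeed, a map has between $|V|(|V|-1)$ and $|E||V|$ positive choices of root and marked vertex, and $|E|/|V|$ is bounded for $p$-angulations. The uniform law on the underlying maps thus has a bounded density with respect to that of $M_n$.
\end{remark}

\appendix
\section{Proof of Proposition \ref{p:tail}}

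Let $\eps\in(0,1)$, $x\geq\eps^{-1/2}$ and $g=\lceil\eps x^2\rceil$. Suppose that some vertex in the first $g$ generations of $T$ has label at most $-4x$. Then either some vertex of generation less than $g$ has $\Delta>x$, or the first ancestor of that vertex with label at most $-2x$ has label at least $-3x$. In the second case, the submobile of this ancestor descends by at least $x$. By the many-to-one formula and Kolmogorov's maximal inequality, the probability of the event considered is at most
\begin{equation}\label{e:low}
g\,\P(\Delta>x)+Cgx^{-2}u(x)\leq C\eps\big(x^{-2}+u(x)\big).
\end{equation}
Adding the probability that $\mathrm{ht}>g$, we get
\[u(4x)\leq C\eps^{-1}x^{-2}+C\eps\,u(x).\]
Choose $\eps$ with $16C\eps\leq1/2$. Iterating shows that $x^2u(x)$ is bounded.

For any $\eps$, the right side of \eqref{e:low} is now at most $C\eps x^{-2}$. Moreover,
\[\P(\mathrm{ht}>g,\ |T|\leq\delta x^4)\leq\sum_{n\leq\delta x^4}Cn^{-3/2}\,\frac{n}{g^2}\leq C\sqrt\delta\,\eps^{-2}x^{-2}.\]
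Letting $\delta\to0$ and then $\eps\to0$ proves \eqref{e:small}. By \eqref{e:llt}, we also have $x^2\P(|T|>x^4/\delta)\leq C\sqrt\delta$.

It remains to consider sizes $n$ with $\delta\leq n/m^4\leq1/\delta$. If $\kappa n/m^4\to v$, then Theorem~\ref{t:input} and (B2) show that $[M_n,\gamma]_m$ converges in distribution, for the GHPU topology, to the Brownian sphere of volume $v$ with its geodesic. This convergence is joint with that of the rescaled minimal label, whose limit has no atoms. By \eqref{e:llt}, the measures
\[m^2\sum_n\phi_1(n)\,\delta_{\kappa n/m^4}\]
converge on compact subsets of $(0,\infty)$ to a positive multiple of $v^{-3/2}\,dv$. Up to a constant, this is the distribution of the volume under $\N_0$.

Hence there is $c_1>0$ such that, for every bounded continuous $F$,
\[m^2\,\E\big[F([M,\gamma]_m)\,\mathbf 1_{\{\min\ell\leq-m\}}\big]\longrightarrow c_1\,\N_0\big(F(\cS,D,\mathrm{vol},\Gamma)\,\mathbf 1_{\{W_*<-1\}}\big).\]
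Taking $F=1$ gives the asymptotics of $u$, since $0<\N_0(W_*<-1)<\infty$. Dividing by this case gives the last assertion. \qed

\end{document}
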